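\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{\Large\bf One Higgs pair and exact fermion masses\\
from 10D SYM theory with magnetized extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct classical ${\cal N}=1$ vacua of ten-dimensional $U(10)$
super Yang-Mills (SYM) theory on a magnetized $T^6/(Z_2\times Z_2)$
orbifold. Their massless charged matter is exactly that of the minimal
supersymmetric standard model with right-handed neutrinos. There are no
exotics and no color or weak adjoints, and an index leaves a single Higgs
pair without any tuning. We prove that the canonically normalized Yukawa
couplings of these vacua reproduce exactly any nine charged-fermion masses
in an explicit region containing the observed ones, together with the full
quark mixing matrix and its CP phase. We also show how wavefunction
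localization generates the hierarchies.
\end{abstract}

\section{Introduction}

The masses and mixings of the quarks and the charged leptons account for
thirteen parameters of the standard model. One way to understand their wide
range is to let the fields propagate in extra dimensions, so that Yukawa
couplings become overlaps of localized wavefunctions~\cite{AS}. Super
Yang-Mills (SYM) theory on magnetized tori is a calculable setting for this
idea. The fluxes produce chirality and generations, and the wavefunctions
are theta functions~\cite{CIM}.

Abe, Kobayashi, Ohki, Oikawa and Sumita~\cite{source} obtained the minimal
supersymmetric standard model (MSSM) in this way from ten-dimensional (10D)
$U(8)$ SYM theory. Their model leaves three problems. First, unwanted charged
fields, including color and weak adjoints, survive and are assumed to become
heavy. Second, there are six Higgs pairs, and a suitably aligned mass matrix
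is postulated to remove five of them. Third, the fit is only semi-realistic:
the masses are off by factors of up to about two, and the CP phase is not
fitted.

Later work has dealt with parts of this list. The model of Ref.~\cite{FI}
has no exotics, but it has five Higgs pairs and violates lepton number.
Abe, Chen, Miyane and Shimada~\cite{ACMS} recently removed the exotics on
$T^6/(Z_2\times Z_2)$ by passing from 10D SYM theory to 7-brane
configurations. Extra Higgs pairs remain there, and the flavor structure is
semi-realistic. Masses for extra Higgs pairs have been attributed to terms
at fixed points~\cite{locmu} or to instantons, with the light direction
usually treated as an input~\cite{HKKU}. The survey~\cite{landscape} lists a
one-pair model with nonfactorizable fluxes, but we know of no realistic fit
based on it.

Related results exist in string compactifications. Heterotic vacua with the
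exact MSSM spectrum have long been known~\cite{het}. Intersecting-brane
models can match the fermion masses exactly if the vacuum expectation values
(VEVs) of twelve Higgs pairs are chosen freely~\cite{Sabir}. Chervonyi and
Ruehle~\cite{CR} have computed realistic normalized Yukawa couplings
numerically in a heterotic model. That model has three vector-like Higgs
pairs on a special locus of moduli space, two of which must be decoupled.

In this paper we solve all three problems of Ref.~\cite{source} within
classical 10D SYM theory, adding no term to the action. We find
supersymmetric solutions with no exotics and one Higgs pair, and prove that
they reproduce all thirteen parameters exactly. To our knowledge this
combination has not been established before in any compactification. Like
Ref.~\cite{source}, and unlike Refs.~\cite{het,Sabir,CR}, we work in field
theory and do not construct a complete string vacuum.

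The construction has two ingredients. The first is to generate the left- and
the right-handed generations on different tori. This option is usually
discarded because each Higgs mode then gives a Yukawa matrix of rank
one~\cite{ACKO}, but a superposition of Higgs modes can have rank three. The
second is to accompany twelve Higgs modes by eleven conjugate modes. A
condensate of singlets pairs them up through the gauge interaction and
selects the one superposition which stays massless. Such a condensate is the
field-theory form of brane recombination, which is known to lift
doublets~\cite{recomb}.

Sec.~\ref{sec:10d} collects the facts we need about magnetized orbifolds.
Sec.~\ref{sec:model} presents the model and its spectrum. The exact fit is
proved in Sec.~\ref{sec:flavor}. Hierarchies, neutrinos and gauge couplings
are discussed in Sec.~\ref{sec:pheno}, and we conclude in
Sec.~\ref{sec:conc}. Appendix~\ref{app:ov} bounds the overlap integrals, and
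Appendix~\ref{app:vac} constructs the condensate as a solution of the 10D
equations.

\section{The 10D SYM theory on a magnetized orbifold}
\label{sec:10d}

We consider $U(N)$ SYM theory on a product of three tori with areas
${\cal A}^{(i)}$ and purely imaginary complex structures $\tau_i$. In
four-dimensional (4D) ${\cal N}=1$ language it consists of a vector
superfield and three chiral superfields $\phi_i$~\cite{super}. We regard
the $\phi_i$ as the components of a $(0,1)$-form. The $F$- and $D$-flatness
conditions on the background field strength are
\begin{equation}
F^{(0,2)}=0,\qquad J\wedge J\wedge F=0,
\label{eq:hym}
\end{equation}
where $J$ is the K\"ahler form. Massless chiral multiplets are harmonic
$(0,1)$-forms. When their wavefunctions have unit mean square, the
canonically normalized Yukawa couplings follow, up to a phase, from
\begin{equation}
W=g\,\big\langle {\rm Tr}\,\phi_1[\phi_2,\phi_3]\big\rangle .
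\label{eq:W}
\end{equation}
The bracket is the average over the extra dimensions, and $g$ is the 4D
coupling of the non-Abelian gauge groups.

On an Abelian background, each diagonal block $a$ has integer fluxes
$M_a^{(i)}$ and, on each torus, a pair of signs $(\alpha_a,\beta_a)$
describing discrete Wilson lines. Eq.~(\ref{eq:hym}) becomes
$\sum_iM_a^{(i)}/{\cal A}^{(i)}=0$. The $ab$-sector feels the fluxes
$M_{ab}=M_a-M_b$ and the products of the signs. The component
$(\phi_i)_{ab}$ has zero-modes on $T^6$ if and only if
$M^{(i)}_{ab}\ge0$, $M^{(j)}_{ab}\le0$ for $j\ne i$, and the signs are
$(+,+)$ on every torus where the flux vanishes~\cite{CIM,super}.

On a torus with coordinate $z=x+\tau y$, $\tau=iT$, and flux $-m<0$, the
boundary conditions are $f(x+1,y)=\alpha f(x,y)$ and
$f(x,y+1)=\beta e^{-2\pi imx}f(x,y)$. The zero-modes are
\begin{equation}
f=\sum_k c_k\gamma_{m,k},\qquad
\gamma_{m,k}=(2mT)^{1/4}e^{2\pi ikx-\pi Tm(y+k/m)^2},\qquad
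c_{k+m}=\beta c_k .
\label{eq:modes}
\end{equation}
Here $k$ is an integer for $\alpha=+$ and a half-integer for $\alpha=-$.
The mean square of $f$ is $\sum_{k\bmod m}|c_k|^2$. For flux $+m$ the modes
are the complex conjugates, and for zero flux they are constant. Completing
the square gives the product rule
\begin{equation}
\gamma_{m,k}\gamma_{n,l}=\Big(\frac{2Tmn}{m+n}\Big)^{1/4}
\exp\Big[-\frac{\pi T(nk-ml)^2}{mn(m+n)}\Big]\,\gamma_{m+n,k+l}.
\label{eq:prod}
\end{equation}

The reflection $z\to-z$ acts as $c_k\to c_{-k}$~\cite{orb}. We write
$\V_m^{\alpha\beta}$ for the space of even modes. Counting independent
coefficients gives
\begin{equation}
\dim\V_{2n}^{++}=n+1,\quad \dim\V_5^{--}=2,\quad
\dim\V_6^{-\pm}=3,\quad \dim\V_7^{-+}=4 .
\label{eq:dims}
\end{equation}
For $m=2n$ and signs $(+,+)$ there are $n-1$ odd modes. The single mode with
$m=1$ is even unless the signs are $(-,-)$.

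The orbifold group $\Gamma=Z_2\times Z_2$ reverses an even number of the
$z_i$. Let $\chi_i$ be the character by which it acts on $z_i$, so that
$\chi_1\chi_2\chi_3=1$. We assign a character $P_a$ to each block. The
projection keeps those wavefunctions of $(\phi_i)_{ab}$ which transform as
$\chi_iP_aP_b$. In terms of the parities on the three tori, the character
$1$ means $(+++)$ or $(---)$, $\chi_2$ means $(+-+)$ or $(-+-)$, and
$\chi_3$ means $(++-)$ or $(--+)$.

\section{The model building}
\label{sec:model}

\subsection{Magnetic fluxes}

We take $N=10$ and the background of Table~\ref{tab:flux}. The blocks
$C,C',L,R',R''$ play the same roles as in Ref.~\cite{source}, while $X'$ and
$X''$ are new. All seven blocks satisfy Eq.~(\ref{eq:hym}) for
\begin{equation}
{\cal A}^{(1)}:{\cal A}^{(2)}:{\cal A}^{(3)}=6:24:1 .
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
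$a$ & size & $M_a$ & signs, torus 1 & signs, torus 3 & $P_a$\\ \hline
$C$   & 3 & $(0,0,0)$   & $(+,+)$ & $(+,+)$ & $1$\\
$C'$  & 1 & $(0,0,0)$   & $(+,-)$ & $(+,+)$ & $1$\\
$L$   & 2 & $(1,-4,0)$  & $(+,+)$ & $(+,+)$ & $\chi_2$\\
$R'$  & 1 & $(-6,0,1)$  & $(-,+)$ & $(+,+)$ & $\chi_3$\\
$X'$  & 1 & $(0,-24,1)$ & $(-,+)$ & $(+,+)$ & $\chi_1$\\
$R''$ & 1 & $(-6,0,1)$  & $(-,+)$ & $(+,-)$ & $\chi_3$\\
$X''$ & 1 & $(0,-24,1)$ & $(-,+)$ & $(+,-)$ & $\chi_1$
\end{tabular}
\caption{The Abelian background. All signs on torus 2 are $(+,+)$.}
\label{tab:flux}
\end{table}

\subsection{Zero-modes and the absence of exotics}

Let $R,X$ stand for either $R',X'$ or $R'',X''$. Most sectors are empty:
\begin{itemize}
\item In a diagonal sector the wavefunction is constant, while the
projection requires the character $\chi_i\ne1$. This removes all adjoints.
\item The sectors $CC'$, $CX$, $C'X$ and their conjugates have zero flux and
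nontrivial signs on torus 1.
\item The sectors between $\{R',X'\}$ and $\{R'',X''\}$ have zero flux and
nontrivial signs on torus 3.
\end{itemize}
Table~\ref{tab:modes} lists every remaining component that has zero-modes on
$T^6$. All its modes with flux $0$ or $\pm1$ are even, and the
multiplicities follow from Eq.~(\ref{eq:dims}).

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
component & $M_{ab}$ & character & number & fields\\ \hline
$(\phi_2)_{CL},(\phi_2)_{C'L}$ & $(-1,4,0)$ & $1$ & $1\cdot3\cdot1=3$ & $Q,\ L$\\
$(\phi_1)_{LC},(\phi_1)_{LC'}$ & $(1,-4,0)$ & $\chi_3$ & $0$ & \\
$(\phi_3)_{RC},(\phi_3)_{RC'}$ & $(-6,0,1)$ & $1$ & $3\cdot1\cdot1=3$ & $U,N;\ D,E$\\
$(\phi_1)_{CR},(\phi_1)_{C'R}$ & $(6,0,-1)$ & $\chi_2$ & $0$ & \\
$(\phi_1)_{LR}$ & $(7,-4,-1)$ & $1$ & $4\cdot3\cdot1=12$ & $H_u;\ H_d$\\
$(\phi_3)_{XL}$ & $(-1,-20,1)$ & $1$ & $1\cdot11\cdot1=11$ & $\tilde H_u;\ \tilde H_d$\\
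$(\phi_2)_{RX}$ & $(-6,24,0)$ & $1$ & $4\cdot13\cdot1=52$ & $\Sigma_u;\ \Sigma_d$\\
$(\phi_1)_{XR}$ & $(6,-24,0)$ & $\chi_3$ & $2\cdot11\cdot1=22$ & $\tilde\Sigma_u;\ \tilde\Sigma_d$
\end{tabular}
\caption{Zero-modes on the Abelian background. A semicolon separates the
fields of $R',X'$ from those of $R'',X''$.}
\label{tab:modes}
\end{table}

\subsection{Singlet condensates and a single Higgs pair}
\label{sec:cond}

The superpotential (\ref{eq:W}) contains the terms $H_u\Sigma_u\tilde H_u$
and $H_d\Sigma_d\tilde H_d$. They have the same form, so we drop the
subscripts. A VEV of $\Sigma$ gives an $11\times12$ mass matrix
$\mu(\Sigma)$, which we now describe algebraically.

On torus 2, the monomials of degree $n$ in the two modes of $\V_2^{++}$ are
linearly independent, because the ratio $w$ of these modes is not constant.
By Eq.~(\ref{eq:dims}) they span $\V_{2n}^{++}$. We can therefore identify
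$\V^{++}_{2n}$ with the space ${\cal P}_n$ of polynomials in $w$ of degree
at most $n$, and this identification respects products.

A Higgs wavefunction is a $3\times4$ matrix $h_{IK}$. Here $I$ labels an
orthonormal basis of $\V_4^{++}$ on torus 2, and $K$ one of $\V_7^{-+}$ on
torus 1. Its columns are four polynomials $h_K\in{\cal P}_2$. A wavefunction
of $\tilde H$ is a polynomial $p\in{\cal P}_{10}$. On torus 1,
multiplication by the single mode of $\tilde H$ is an injective map
$\V_6^{++}\to\V_7^{-+}$ between four-dimensional spaces, hence an
isomorphism. Through it, a VEV of $\Sigma$ is the same as four arbitrary
linear functionals $\Sigma_K$ on ${\cal P}_{12}$. Up to a constant factor,
the mass term is
\begin{equation}
p\cdot\mu(\Sigma)h=\sum_K\Sigma_K(h_K\,p).
\label{eq:mu}
\end{equation}

Let $\delta_l$ be the functional which extracts the coefficient of $w^l$,
so that $\delta_l(w^ip)=\delta_{l-i}(p)$. Consider
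\begin{equation}
\Sigma^0=(\delta_2,\ \delta_5,\ \delta_8,\ \delta_6+\delta_{10}),\qquad
h^0=(0,\ w,\ 1,\ -w^2).
\label{eq:seed}
\end{equation}
The first three entries of $\Sigma^0$ put $\delta_0,\dots,\delta_8$ in the
image of $\mu(\Sigma^0)$, and the last then adds $\delta_9$ and
$\delta_{10}$. So $\mu(\Sigma^0)$ has rank 11. Its kernel is spanned by
$h^0$, which is a matrix of rank three.

This example has two consequences. First, $\mu(\Sigma)$ has rank 11 for
generic $\Sigma$. Exactly one Higgs doublet then stays massless, because
$12-11=1$, and no determinant has to be tuned.

Second, \emph{every $h$ of rank three spans the kernel of $\mu(\Sigma(h))$
for a unit vector $\Sigma(h)$ which depends continuously on $h$}. To see
this, note that the signed $3\times3$ minors of $h$ form a nonzero null
vector of $h$. Append its complex conjugate to $h$ as a fourth row. The
resulting matrix $\hat h$ is invertible, and $G=(\hat h^0)^{-1}\hat h$
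satisfies $h=h^0G$. Eq.~(\ref{eq:mu}) is invariant under
\begin{equation}
h\to hG,\qquad \Sigma\to G^{-1}\Sigma,\qquad G\in GL(4,{\bf C}),
\label{eq:gl4}
\end{equation}
so we may take $\Sigma(h)=G^{-1}\Sigma^0/\|G^{-1}\Sigma^0\|$.

The $D$-term of $\Sigma$ is cancelled by a VEV of $\tilde\Sigma$. One must
also show that the exchange of Kaluza-Klein modes does not lift this flat
direction. Fix the areas, $\tau_2$, $\tau_3$ and a unit vector
$\tilde\Sigma^0$. Let $(\Sigma_u,\Sigma_d,\tau_1)$ range over a compact set
on which $\|\Sigma_{u,d}\|=1$ and both mass matrices have rank 11. In
Appendix~\ref{app:vac} we prove the following for all sufficiently small
$t>0$, in units of the compactification scale $M_c$.
\begin{enumerate}
\item[(i)] Eq.~(\ref{eq:hym}) has an exact $\Gamma$-invariant solution whose
zero-mode components are $t\Sigma_{u,d}$ and
$t(1+{\cal O}(t))\tilde\Sigma^0$.
\item[(ii)] Its unbroken gauge group is
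$U(3)_C\times U(2)_L\times U(1)_{C'}\times U(1)_u\times U(1)_d$. Its
massless charged chiral multiplets are three generations of $Q,U,D,L,N,E$
and one pair $H_u,H_d$. The other 22 pairs of doublets have masses of order
$t$. There are at most 146 further massless chiral multiplets, all neutral
under the whole gauge group.
\item[(iii)] In suitable orthonormal bases the Yukawa matrices are
continuous in $(t,\Sigma_u,\Sigma_d,\tau_1)$, including at $t=0$. There they
are given by the wavefunctions of the Abelian background, with $h_{u,d}$ the
unit null vectors of $\mu(\Sigma_{u,d})$.
\end{enumerate}

\subsection{The $U(1)$s and the hypercharge}

The groups $U(1)_u$ and $U(1)_d$ act on $(R',X')$ and $(R'',X'')$,
respectively. The hypercharge is
\begin{equation}
Y=\tfrac16Q_C-\tfrac12Q_{C'}-\tfrac12Q_u+\tfrac12Q_d .
\end{equation}
The unbroken group and the charges of the MSSM fields are the same as in
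Ref.~\cite{source}. In particular the condensates preserve baryon and lepton
number. As in that paper, we assume that the extra $U(1)$ gauge bosons are
heavy or decoupled, and that a weak-scale $\mu$-term is generated. This term
is now a single number and has no effect on the Yukawa matrices.

\section{Flavor structures of quarks and leptons}
\label{sec:flavor}

\subsection{Yukawa matrices in the 4D effective theory}

From now on $T={\rm Im}\,\tau_1$. Let $q\in\V_1^{++}$ and
$\ell\in\V_1^{+-}$ be the normalized wavefunctions of $Q$ and $L$ on
torus 1. Multiplication by $q$ defines maps $A,\hat A$, and multiplication
by $\ell$ defines maps $B,\hat B$:
\begin{equation}
\V_5^{--}\xrightarrow{\ \hat B\ }\V_6^{-+}\xrightarrow{\ A\ }\V_7^{-+},\qquad
\V_5^{--}\xrightarrow{\ \hat A\ }\V_6^{--}\xrightarrow{\ B\ }\V_7^{-+},\qquad
A\hat B=B\hat A .
\end{equation}
On tori 2 and 3 one of the three wavefunctions in each Yukawa coupling is
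constant, so the overlap is an inner product. At $t=0$ we therefore have
\begin{equation}
Y^{(U)}=g\,h_uA,\quad Y^{(N)}=g\,h_uB,\quad
Y^{(D)}=g\,h_dA,\quad Y^{(E)}=g\,h_dB,
\label{eq:yuk}
\end{equation}
subject to $\|h_u\|=\|h_d\|=1$, where $\|h\|^2={\rm Tr}\,h^\dagger h$.

In the orthonormal bases of Appendix~\ref{app:ov} the four maps are real
matrices of the form
\begin{equation}
\begin{aligned}
A&=\Delta(A_++{\cal E}_1),& B&=\Delta(A_-+{\cal E}_2),\\
\hat A&=(A_0+{\cal E}_3)\hat\Delta,& \hat B&=(A_0+{\cal E}_4)\hat\Delta,
\end{aligned}
\label{eq:dec}
\end{equation}
where $\hat\Delta$ is an invertible diagonal matrix and
\begin{gather}
A_\pm=\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\\0&0&\pm1\end{pmatrix},\qquad
A_0=\begin{pmatrix}1&0\\0&1\\0&0\end{pmatrix},\nonumber\\
\Delta=(12T/7)^{1/4}\,{\rm diag}(\rho,\ \rho^9,\ \rho^{25},\ \sqrt2\rho^{49}),
\qquad \rho=e^{-\pi T/168}.
\end{gather}
The appendix shows that the operator norms of the remainders obey
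\begin{equation}
\|{\cal E}_i\|_{\rm op}\le\varepsilon+\frac{\varepsilon^3}{1-\varepsilon},
\qquad \varepsilon=e^{-\pi T/3}.
\label{eq:err}
\end{equation}
This bound is below $3/7$ for $T\ge1$ and below $4\times10^{-6}$ at $T=12$.
The diagonal entries $\Delta_i$ decrease with $i$ for $T\geq 1$, and their
rounded values are
\begin{equation}
\begin{array}{c|cccc}
 &\Delta_1&\Delta_2&\Delta_3&\Delta_4\\ \hline
T=1 &1.123&0.967&0.717&0.647\\
T=12&1.702&0.283&0.00780&0.00005
\end{array}
\label{eq:num}
\end{equation}

We draw three conclusions for $T\ge1$.

(a) The $4\times6$ matrix $(A_+|A_-)$ has orthogonal rows of length
$\sqrt2$, and $\|({\cal E}_1|{\cal E}_2)\|_{\rm op}<\frac37\sqrt2$. Hence
$(A|B)$ has rank four, and its least singular value exceeds
$\frac47\sqrt2\,\Delta_4$.

(b) The images of $A$ and $B$ are three-dimensional and span $\V_7^{-+}$.
Their intersection is therefore the two-dimensional image of
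$A\hat B=B\hat A$. It follows that two matrices $Y^{(D)},Y^{(E)}$ have the
form $(ghA,ghB)$, with $h$ not necessarily normalized, if and only if
$Y^{(D)}\hat B=Y^{(E)}\hat A$. In that case $h$ is unique.

(c) Choose real orthonormal bases of $\V_6^{-+}$ and $\V_6^{--}$ whose first
two vectors span the images of $\hat B$ and $\hat A$. The condition in (b)
then reads
\begin{equation}
Y^{(D)}=(Z\,|\,u),\qquad Y^{(E)}=(Z\Theta\,|\,v).
\label{eq:share}
\end{equation}
The $3\times2$ matrix $Z$ and the columns $u,v$ are arbitrary. The
$2\times2$ matrix $\Theta$ represents the map $\hat Af\mapsto\hat Bf$. Both
$\|\hat Af\|$ and $\|\hat Bf\|$ lie strictly between $\frac47$ and
$\frac{10}7$ times $\|\hat\Delta f\|$, so the singular values of $\Theta$
lie strictly between $2/5$ and $5/2$.

\subsection{Quark and charged-lepton masses and mixings}

Our main result is the following.

\medskip\noindent
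{\it Let nine positive numbers satisfy $y_u<y_c<y_t$ and
\begin{equation}
\begin{gathered}
y_u<g/1000,\qquad y_c<g/50,\qquad y_t<g,\\
7\max(y_d,y_e)<\min(y_s,y_\mu),\qquad
7\max(y_s,y_\mu)<\min(y_b,y_\tau),\\
y_b>g/100,\qquad y_d^2+y_s^2+y_b^2+y_e^2+y_\mu^2+y_\tau^2<g^2/4 .
\end{gathered}
\label{eq:region}
\end{equation}
Let $V$ be a unitary $3\times3$ matrix without vanishing entries. Then for
every sufficiently small $t>0$ there is a vacuum of Sec.~\ref{sec:cond},
with $1\le T\le12$, in which $Y^{(U)},Y^{(D)},Y^{(E)}$ have exactly these
singular values. Its Cabibbo-Kobayashi-Maskawa (CKM) matrix is $V$ up to
rephasing, and its $Y^{(N)}$ is invertible.}
\medskip

The observed values lie well inside this region. At $2\times10^{16}$ GeV in
the MSSM, $g\simeq0.72$ and, for $\tan\beta=7$~\cite{run},
\begin{equation}
\begin{aligned}
(y_u,y_c,y_t)&\simeq(3\times10^{-6},\ 1.4\times10^{-3},\ 0.5),\\
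(y_d,y_s,y_b)&\simeq(3.4\times10^{-5},\ 6.3\times10^{-4},\ 0.038),\\
(y_e,y_\mu,y_\tau)&\simeq(1.3\times10^{-5},\ 2.8\times10^{-3},\ 0.047).
\end{aligned}
\label{eq:obs}
\end{equation}
The last two lines scale approximately as $1/\cos\beta$. The region thus
covers roughly $3\lesssim\tan\beta\lesssim30$, including the value 25 used
in Ref.~\cite{source}.

To prove the result we construct $h_u$ and $h_d$ at $t=0$ for each
$T\in[1,12]$. We then use $T$ to satisfy the normalization of $h_d$, and
show that the solution persists for $t>0$.

\paragraph{The up sector.}
Each $\ln\Delta_i$ is concave in $T$. By Eq.~(\ref{eq:num}) we thus have
$\Delta_1>1.12$, $\Delta_2>0.28$ and $\Delta_3>0.0077$ on the whole
interval. Apply the Gram-Schmidt process to the first three rows of $A$.
This gives orthonormal rows $c_iA$, where the real row vector $c_i$ is
supported on its first $i$ entries. The first entry of $A$ is a sum of
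positive terms, one of which is $\Delta_1$, so $\|c_1\|<1/1.12$.
Eq.~(\ref{eq:dec}) gives $1=\|c_iA\|\ge\frac47\Delta_i\|c_i\|$, so
$\|c_2\|<6.25$ and $\|c_3\|<230$.

Let $h'$ have the rows $y_uc_3/g$, $y_cc_2/g$ and $y_tc_1/g$. By
Eq.~(\ref{eq:region}),
\[
\|h'\|^2<0.23^2+0.125^2+1.12^{-2}<1 .
\]
Let $n$ be a real unit row vector with $nA=0$. Let $\xi$ be a real unit
column orthogonal to the two-dimensional image of $h'A\hat B$. We set
\begin{equation}
h_u=h'+i\sqrt{1-\|h'\|^2}\;\xi\,n .
\end{equation}
Then $\|h_u\|=1$ and
$Y^{(U)}Y^{(U)\dagger}={\rm diag}(y_u^2,y_c^2,y_t^2)$. In the basis of (c),
the first two columns of $Y^{(N)}$ are real and span the plane orthogonal to
$\xi$. The imaginary part of its third column is a nonzero multiple of
$\xi$, since $nB\ne0$ by (a). Hence $Y^{(N)}$ is invertible.

\paragraph{The down and charged-lepton sectors.}
In Eq.~(\ref{eq:share}) take $Z=A_0\,{\rm diag}(s_1,s_2)$ with
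\[
s_1=\tfrac52\max(y_d,y_e),\qquad s_2=\tfrac52\max(y_s,y_\mu).
\]
By (c), the singular values $s_i'$ of $Z\Theta$ satisfy
$\frac25s_i<s_i'<\frac52s_i$. Since $(5/2)^2<7$, Eq.~(\ref{eq:region}) gives
\begin{equation}
y_d<s_1<y_s<s_2<y_b,\qquad y_e<s_1'<y_\mu<s_2'<y_\tau .
\label{eq:inter}
\end{equation}
We now use the classical solution of the inverse eigenvalue problem for a
rank-one perturbation. In an eigenbasis of $ZZ^T$, with eigenvalues
$s_0^2=0$, $s_1^2$ and $s_2^2$, define $u$ by
\begin{equation}
u_i^2=-\frac{(s_i^2-y_d^2)(s_i^2-y_s^2)(s_i^2-y_b^2)}
{\prod_{j\ne i}(s_i^2-s_j^2)},\qquad i=0,1,2 .
\end{equation}
The right-hand side is positive by Eq.~(\ref{eq:inter}). The characteristic
polynomial of $Y^{(D)}Y^{(D)T}=ZZ^T+uu^T$ is
\[
\prod_j(x-s_j^2)-\sum_iu_i^2\prod_{j\ne i}(x-s_j^2).
\]
It is monic and agrees with $(x-y_d^2)(x-y_s^2)(x-y_b^2)$ at the three
points $s_i^2$, so the two are equal. We define $v$ in the same way from
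$Z\Theta$ and $y_e,y_\mu,y_\tau$.

By (b), these $Y^{(D)}$ and $Y^{(E)}$ come from a unique matrix $h''$.
Multiplying $h''$ from the left by a unitary matrix changes neither its norm
nor the six singular values. We use this freedom to make the CKM matrix
equal to $V$.

It remains to normalize $h''$. At $T=1$, property (a) and the last
inequality of Eq.~(\ref{eq:region}) give
\begin{equation}
\|h''\|<\frac{1/2}{\frac47\sqrt2\times0.64}<1\qquad(T=1).
\label{eq:end1}
\end{equation}
At $T=12$, let $e_3$ be the third basis vector of $\V_6^{-+}$ in the basis
of Eq.~(\ref{eq:dec}). Its projection on the image of $\hat B$ has length at
most $\|{\cal E}_4\|_{\rm op}/(1-\|{\cal E}_4\|_{\rm op})<10^{-5}$. We also
have $\|u\|^2\ge y_b^2-s_2^2$ and $s_2<\frac5{14}y_b$. Therefore
$\|Y^{(D)}e_3\|>0.9\,y_b>0.009\,g$. On the other hand
$\|Ae_3\|\le\Delta_3+\Delta_4+\Delta_1\|{\cal E}_1\|_{\rm op}<0.008$. Since
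$Y^{(D)}e_3=gh''Ae_3$, we find
\begin{equation}
\|h''\|>1\qquad(T=12).
\label{eq:end2}
\end{equation}
Hence $\|h''\|=1$ at some intermediate $T$. This solves the problem at
$t=0$.

\paragraph{Nonzero condensates.}
Describe the thirteen observables by $y_b$ and a vector
${\bm x}\in{\bf R}^{12}$. The latter consists of $y_u,y_c,y_t$, the four
standard CKM parameters, and the ratios of $y_d,y_s,y_e,y_\mu,y_\tau$ to
$y_b$. Let $({\bm x}^*,y_b^*)$ be the target. Let ${\cal B}$ be the product
of a small closed cube centered at ${\bm x}^*$ with the interval $[1,12]$.

For $({\bm x},T)\in{\cal B}$, apply the construction above to the data
$({\bm x},y_b^*)$ and put $h_d=h''/\|h''\|$. All choices can be made
continuously, because ${\cal B}$ is contractible and every matrix we
diagonalized has distinct eigenvalues. Both $h_u$ and $h_d$ have rank three,
since $Y^{(U)}$ and $Y^{(D)}$ do. We may therefore take the condensates
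$\Sigma(h_u)$ and $\Sigma(h_d)$.

Let $\Phi_t({\bm x},T)$ be the thirteen observables of the resulting exact
vacuum. By (iii), $\Phi_t$ is continuous on ${\cal B}$ for small $t$. As
$t\to0$ it tends uniformly to
\begin{equation}
\Phi_0({\bm x},T)=\big({\bm x},\ y_b^*/\|h''({\bm x},T)\|\big).
\end{equation}
Each component of $\Phi_0-({\bm x}^*,y_b^*)$ has strictly opposite signs on
the corresponding pair of opposite faces of ${\cal B}$. For the last
component this is the content of Eqs.~(\ref{eq:end1}) and (\ref{eq:end2}).
The same then holds for $\Phi_t$ when $t$ is small. The Poincar\'e-Miranda
theorem~\cite{PM} states that a continuous map from an $n$-dimensional box
to ${\bf R}^n$ with this sign property has a zero. So
$\Phi_t=({\bm x}^*,y_b^*)$ at some point of ${\cal B}$. By compactness
$Y^{(N)}$ stays invertible for small $t$. This completes the proof.

\section{Phenomenological aspects}
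\label{sec:pheno}

\subsection{Hierarchies from wavefunction localization}

The proof above does not explain why the masses are hierarchical. We now
show that localization on torus 2 produces hierarchies from condensates
which contain no small parameter. We work at $t=0$ and fixed $T$, and put
$\lambda=e^{-\pi\,{\rm Im}\,\tau_2/24}$.

Let ${\bm h}_I$ and ${\bm\Sigma}_l$ be the coefficients (\ref{eq:modes}) of
$h$ and $\Sigma$ on torus 2. They are four-component vectors in the index
$K$. They are even in $I$ and $l$, with periods 4 and 24. By
Eq.~(\ref{eq:prod}), the condition $\mu(\Sigma)h=0$ reads
\begin{equation}
\sum_{I\in{\bf Z}}\lambda^{I(5I-2j)}\,
{\bm\Sigma}_{I+j}\cdot{\bm h}_I=0,\qquad j=0,\dots,10 .
\label{eq:null}
\end{equation}
Take ${\bm\Sigma}_4={\bm\Sigma}_9=0$ in both sectors. In the up sector take
also ${\bm\Sigma}_3$, ${\bm\Sigma}_8$ and ${\bm\Sigma}_{10}$ parallel. Let
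the VEVs otherwise be generic and independent of $\lambda$.

In the down sector write
$({\bm h}_0,{\bm h}_1,{\bm h}_2)=(\lambda^4\eta_0,\lambda^3\eta_1,\eta_2)$,
and abbreviate $[l,I]={\bm\Sigma}_l\cdot\eta_I$. Divide each equation by its
leading power of $\lambda$. As $\lambda\to0$, the left-hand sides for
$j=0,\dots,10$ become
\begin{gather*}
[0,0],\quad[1,0],\quad[2,0]+[3,1],\quad[3,0],\\
[5,1],\quad[6,1],\quad[7,1]+[8,2],\quad[8,1],\qquad
[10,2],\quad[11,2],\quad[12,2].
\end{gather*}
In the up sector write
$({\bm h}_0,{\bm h}_1,{\bm h}_2)=(\lambda^8\eta_0,\lambda^5\eta_1,\eta_2)$.
First use the equations $j=7$ and $j=8$ to eliminate $[3,1]$ from $j=2$ and
$[8,2]$ from $j=6$. The limits are then
\begin{gather*}
[0,0],\quad[1,0]+[2,1],\quad[2,0],\quad[3,0]+[5,2],\\
[5,1],\quad[6,1]+[7,2],\quad[7,1],\quad[8,1],\qquad
[10,2],\quad[11,2],\quad[12,2].
\end{gather*}

Both systems are block triangular and have rank 11. The last three equations
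fix $\eta_2$ up to scale, the preceding four fix $\eta_1\ne0$, and the first
four fix $\eta_0\ne0$. The rescaled null vector of Eq.~(\ref{eq:null})
therefore converges to this solution. The three vectors $\eta_I$ are
linearly independent. In the down sector their directions are fixed by
disjoint triples of generic ${\bm\Sigma}_l$. In the up sector independence
follows from $[3,1]=[3,2]=0\ne[3,0]$ and $[7,1]=0\ne[7,2]$.

Both textures are preserved by the transformation (\ref{eq:gl4}). So the
$\eta_I$ are generic, and each matrix in Eq.~(\ref{eq:yuk}) is a diagonal
matrix of powers of $\lambda$ times a matrix with an invertible limit. This
gives
\begin{gather}
y_u:y_c:y_t\sim\lambda^8:\lambda^5:1,\qquad
y_d:y_s:y_b\sim y_e:y_\mu:y_\tau\sim\lambda^4:\lambda^3:1,\nonumber\\
|V_{us}|\sim\lambda,\qquad|V_{cb}|\sim\lambda^3,\qquad|V_{ub}|\sim\lambda^4 .
\end{gather}
For $\lambda=1/4$, that is ${\rm Im}\,\tau_2\simeq10.6$, these powers are
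within a factor of five of the observed values. The exception is
$y_e/y_\tau$, which they overestimate by a factor of about 14. The mechanism
resembles the Gaussian Froggatt-Nielsen mechanism~\cite{GFN}, but here the
localization of the Higgs field is derived from its mass matrix.

For small $\lambda$, a generic point of either texture can replace
$\Sigma^0$ in Eq.~(\ref{eq:seed}). The exact fit can therefore be made
within these textures. We do not claim that all nonzero VEVs at the exact
fit are of the same size.

\subsection{Neutrinos and gauge couplings}

Suppose, as in Ref.~\cite{source}, that a Majorana mass matrix $M^{(N)}$ is
added for the right-handed neutrinos. Since $Y^{(N)}$ is invertible, the
seesaw formula gives any invertible light-neutrino mass matrix $m_\nu$ for
$M^{(N)}=-v_u^2\,Y^{(N)T}m_\nu^{-1}Y^{(N)}$, where $v_u=\langle H_u\rangle$.
Under this assumption the neutrino masses and mixings are also matched
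exactly.

At the compactification scale $g_3=g_2=g$. The hypercharge coupling obeys
$g^2/g_Y^2={\rm Tr}\,Y^2/{\rm Tr}\,T_3^2=8/3$, where $T_3$ is the weak
isospin. The usual value $5/3$ is obtained in a $U(16)$ variant of the
model. On torus 3, give $R$ and $X$ zero flux. Tensor $C$, $C'$ and $L$ with
the stable rank-two bundle ${\cal F}$ of total flux $-1$, and halve
${\cal A}^{(3)}$. The only holomorphic endomorphisms of ${\cal F}$ are
scalars, and ${\cal F}$ has exactly one zero-mode for any Wilson
line~\cite{Atiyah}. We make this mode even by choosing the sign with which
the reflection acts on $R$ and $X$. Then all multiplicities are unchanged.
The Yukawa couplings and $g$ acquire the same factor $1/\sqrt2$, so
Eq.~(\ref{eq:yuk}) and all our results carry over.

In either version the heavy doublets affect the running. For a rough
one-loop estimate, give them a common mass $M_H$ and neglect Kaluza-Klein
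thresholds. Put $a=\frac1{2\pi}\ln(M_c/2\times10^{16}\,{\rm GeV})$ and
$b=\frac{22}{2\pi}\ln(M_c/M_H)$. The $U(10)$ boundary condition is
\[
24+3a=24-a-b=\tfrac38(40-11a-b),
\]
which gives $M_c\sim10^{12}$ GeV and $M_H\sim0.2M_c$. The $U(16)$ version
instead needs $M_H\sim M_c\sim2\times10^{16}$ GeV. We have not shown that
condensates of these sizes lie within the range of $t$ covered by our proof.

\section{Conclusions and discussions}
\label{sec:conc}

We have shown that 10D SYM theory on a magnetized orbifold has exact
supersymmetric vacua whose charged matter is that of the MSSM with
right-handed neutrinos. Two assumptions of Ref.~\cite{source}, the masses of
the exotics and the aligned Higgs mass matrix, are no longer needed. Its
semi-realistic fit is replaced by an exact one for the nine charged-fermion
masses and the four CKM parameters.

The result has several limitations. It is classical, and we have not treated
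anomalies, tadpoles or twisted sectors. The neutral moduli are not
stabilized, so the observed couplings are accommodated and not predicted.
The proof gives no numerical value for the largest admissible $t$, which a
quantitative matching through the heavy-doublet thresholds would require.
The weak-scale $\mu$-term, the Majorana masses and the masses of the extra
$U(1)$ gauge bosons remain assumptions. Finally, we have not repeated the
analysis of soft supersymmetry breaking in Ref.~\cite{source}. Here it would
involve the $F$-terms of the singlets, and should be done together with
their stabilization.

\appendix

\section{Overlap integrals}
\label{app:ov}

We derive Eqs.~(\ref{eq:dec}) and (\ref{eq:err}). In $\V_5^{--}$,
$\V_6^{-\pm}$ and $\V_7^{-+}$ we label basis vectors by
$k=\frac12,\frac32,\dots$. The vector $k$ has $c_{\pm k}=1/\sqrt2$ and no
other nonzero coefficient within a period. The one exception is $k=\frac72$
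in $\V_7^{-+}$, which has $c_{7/2}=1$. The modes $q$ and $\ell$ have $c_p=1$
and $c_p=(-1)^p$.

Eq.~(\ref{eq:prod}) with $(m,n)=(1,6)$ gives
\begin{equation}
A_{KJ}=(12T/7)^{1/4}\,\nu_K
\sum_{p\in{\bf Z},\ K+p\equiv\pm J\ ({\rm mod}\ 6)}\rho^{(2K+14p)^2},
\end{equation}
where $\nu_{7/2}=1/\sqrt2$ and $\nu_K=1$ otherwise. For $B$, the term with
$K+p=\pm J+6r$ carries the sign $(-1)^{p+r}$. In the row $K=\frac72$ the
terms $p$ and $-1-p$ are equal, and we combine them and keep $p\ge0$. The
terms $p=0$ then give $\Delta A_\pm$.

Every other term, divided by the entry of $\Delta$ in its row, equals
$\pm\varepsilon^e$ with $\varepsilon=\rho^{56}$ and
\[
e=p(7p+2K)/2=\lfloor s^2/56\rfloor,\qquad s=|2K+14p| .
\]
The integer $s$ runs once over $9,11,13,\dots$, and $e=1,2,3,\dots$ is
strictly increasing in $s$. So each positive power of $\varepsilon$ occurs
at most once in the whole matrix ${\cal E}_1$, and likewise in
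${\cal E}_2$. The powers $\varepsilon$ and $\varepsilon^2$ sit in the
positions $(3,2)$ and $(2,1)$. These lie in different rows and columns, so
together they have operator norm $\varepsilon$. The remaining terms
contribute at most $\varepsilon^3/(1-\varepsilon)$.

For $\hat A$ and $\hat B$ we use $(m,n)=(1,5)$. The entry in row $J$ and
column $k=\frac12,\frac32$ is
\begin{equation}
(5T/3)^{1/4}\sum_{p\in{\bf Z},\ k+p\equiv\pm J\ ({\rm mod}\ 6)}
\pm\,e^{-\pi T(10p-2k)^2/120},
\end{equation}
with a plus sign for $p=0$. The terms $p=0$ give $A_0\hat\Delta$, where
\[
\hat\Delta=(5T/3)^{1/4}\,{\rm diag}(e^{-\pi T/120},\ e^{-9\pi T/120}).
\]
Every other term, divided by the entry of $\hat\Delta$ in its column, equals
$\pm\varepsilon^e$ with $e=\lfloor s^2/40\rfloor$ and $s=|10p-2k|$. Now $s$
runs once over the odd integers $7,9,11,13,17,\dots$ not divisible by 5.
Again $e=1,2,3,\dots$ is strictly increasing, and the first two powers sit
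at $(3,2)$ and $(2,1)$. The same bound follows.

\section{The condensate as an exact solution}
\label{app:vac}

We prove (i)--(iii) of Sec.~\ref{sec:cond} by the standard Kuranishi
method~\cite{DK}. All forms below are $\Gamma$-invariant forms on the
covering torus.

\paragraph{Existence.}
The blocks $(R',X')$ and $(R'',X'')$ can be treated separately. Since $R$
and $X$ have the same flux and signs on torus 3, we may add to their
$2\times2$ block an $su(2)$-valued one-form $a$ which lives on the first two
tori $T^4$. The trace of the field strength and its components along
torus 3 do not change. On $T^4$, the conditions (\ref{eq:hym}) say that the
traceless part of the field strength is anti-self-dual. This holds for
$a=0$, so we must solve
\begin{equation}
d^+a+(a\wedge a)^+=0 .
\label{eq:asd}
\end{equation}
Here $d$ is the background covariant derivative and $+$ denotes the
self-dual part.

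On a flat torus with an anti-self-dual background, the Weitzenb\"ock formula
makes $d^+d^{+*}$ proportional to $\nabla^*\nabla$. The cokernel of $d^+$
thus consists of covariantly constant self-dual forms. There are none in the
off-diagonal sector, which has nonzero flux. In the diagonal sector they are
$i\sigma_3$ times a combination of the K\"ahler form of $T^4$ and the real
and imaginary parts of $dz_1\wedge dz_2$. The last two are not
$\Gamma$-invariant. Hence the cokernel has real dimension one, and there is
no $F$-term obstruction.

Let $\Pi$ project on this cokernel. Let ${\cal G}=d^{+*}(d^+d^{+*})^{-1}$ be
defined on its orthogonal complement. Let
$\omega(\Sigma,\tilde\Sigma)$ be the harmonic one-form with the given
zero-mode components. For small $\omega$, the equation
\begin{equation}
a=\omega-{\cal G}(1-\Pi)(a\wedge a)^+
\end{equation}
has a unique small solution $a=\omega+{\cal O}(\omega^2)$, smooth in the
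parameters. This follows from the implicit function theorem in the Sobolev
space $W^{3,2}(T^4)$, which is closed under products. The solution is smooth
by elliptic regularity.

Eq.~(\ref{eq:asd}) now reduces to the single real equation
$\Pi(a\wedge a)^+=0$. Its quadratic part is the $\sigma_3$ component of
$\sum_i\langle[\phi_i,\phi_i^\dagger]\rangle$, which is a nonzero multiple
of $\|\Sigma\|^2-\|\tilde\Sigma\|^2$. Put
$\omega=t\,\omega(\Sigma,r\tilde\Sigma^0)$ with $\|\Sigma\|=1$ and divide by
$t^2$. We obtain a smooth equation $1-r^2+{\cal O}(t)=0$. It has a solution
$r=1+{\cal O}(t)$ which is smooth in $(t,\Sigma,\tau_1)$ and exists
uniformly on compact sets. This proves (i).

\paragraph{Spectrum and couplings.}
The deformed Dolbeault operator
$\bar\partial_t=\bar\partial_0+[a^{(0,1)},\,\cdot\,]$ squares to zero and
commutes with its Laplacian. Fix a cutoff below the first nonzero eigenvalue
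at $t=0$. For small $t$, the spectral projector $\Pi_t$ below this cutoff
has constant rank in each sector and form degree, and it is smooth in the
parameters~\cite{Kato}. All massless modes lie in its range. We identify
this range unitarily and smoothly with the range of $\Pi_0$. Since
$\bar\partial_0\Pi_0=\Pi_0\bar\partial_0=0$, the operator $\bar\partial_t$
acts on it as
\begin{equation}
t\,\Pi_0\big[\omega(\Sigma,\tilde\Sigma^0)^{(0,1)},\,\cdot\,\big]\Pi_0
+{\cal O}(t^2).
\label{eq:eff}
\end{equation}
By Serre duality, harmonic $(0,2)$-forms in the $ab$-sector are dual to
harmonic $(0,1)$-forms in the $ba$-sector. The dimensions can therefore be
read off from Table~\ref{tab:modes}.

Sectors without zero-modes remain so. In each quark or lepton sector the
range of $\Pi_t$ is three-dimensional and lies in a single degree. These
modes stay harmonic and vary smoothly.

Between $L$ and the block $(R,X)$, the range has dimension 12 in degree one,
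11 in degree two, and zero otherwise. By Eq.~(\ref{eq:eff}) the map between
the two degrees is a constant multiple of $t(\mu(\Sigma)+{\cal O}(t))$.
Since $\mu(\Sigma)$ has rank 11, the bracket has a one-dimensional kernel
which varies continuously down to $t=0$. This kernel is the massless Higgs
doublet. The other eleven pairs have masses of order $t$.

Within the block $(R,X)$, the range is spanned by $1$ and $\sigma_3$ in
degree zero, and has dimension $52+22=74$ in degree one. The map
(\ref{eq:eff}) does not annihilate $\sigma_3$. So only the overall $U(1)$ of
the block is unbroken, and at most 73 chiral multiplets remain, all neutral.
This proves (ii).

Finally, the Yukawa couplings (\ref{eq:W}) are integrals of products of
orthonormal harmonic forms. We have just seen that these forms vary
continuously and tend to the stated limits. This proves (iii).

\end{document}
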